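# The complexity of quadrature for Lévy-driven SDEs: optimal rates beyond multilevel Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many evaluations of the coefficient $a$ and the integrand $f$ a randomised algorithm needs to compute $\mathbb E[f(X_1)]$, where $\mathrm dX=a(X_-)\,\mathrm dY$ is a Lévy-driven equation in $\mathbb R^d$. The functions $a$ and $f$ are only Lipschitz continuous, and the equation may be degenerate. For drivers with moments of all orders and small jumps of index at most $\beta\in[1,2]$, the best error attainable with $n$ evaluations has exponent
$$\gamma=\frac12+\frac1d-\frac{\beta-1}{2\max(d,\beta)}.$$
More precisely, error $n^{-\gamma+o(1)}$ is attainable for every such driver, and there is a driver for which no algorithm has a larger exponent. Hence the order $n^{-1/2}$ of multilevel Monte Carlo can be improved polynomially in every dimension. The exponent of ordinary integration holds throughout the class only for $\beta=1$.

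## 1. Introduction

Multilevel Monte Carlo, due to Heinrich [13] and Giles [12], is the standard method for computing expectations for stochastic differential equations (SDEs). For Lévy-driven equations, it was analysed by Dereich and Heidenreich [8] and Dereich [7]. Dereich and Li [9] proved central limit theorems with errors of order $n^{-1/2}$, up to logarithms, at cost $n$, and used them to tune the method. This leads to the question of how well any method can do.

For general Lipschitz functionals of a diffusion path, the exponent $1/2$ is optimal [4]. For functions of a marginal, better rates are known for smooth diffusions [2], and worst case lower bounds can be found in [18, 20]. Ordinary differential equations are treated in [14].

For Lipschitz data, the known general bounds leave a gap. The multilevel Euler method has exponent $1/2$, and interpolation of the data on a grid has exponent $1/d$. By Bakhvalov's theorem on integration [1], one cannot expect more than $1/2+1/d$. In this article, we close this gap. The answer depends on the activity of the small jumps, and in general it is none of these three numbers.

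### 1.1. The quadrature problem

For $\beta\in[1,2]$, let $\mathcal Y_\beta$ be the class of $\mathbb R^m$-valued Lévy processes $Y$ such that:

- $Y_1$ has moments of all orders;
- the Lévy measure satisfies $\int_{|z|\le1}|z|^\beta\,\nu(\mathrm dz)<\infty$;
- the Gaussian part vanishes if $\beta<2$.

Thus $\mathcal Y_2$ consists of all Lévy processes with moments of all orders, including $(t,W_t)$.

Let $\mathcal F$ be the set of pairs of $1$-Lipschitz functions $a:\mathbb R^d\to\mathbb R^{d\times m}$ and $f:\mathbb R^d\to\mathbb R$ with $|a(0)|\le1$. Matrices carry the operator norm. We want to compute
$$S(a,f)=\mathbb E[f(X_1)],\qquad X_t=\int_0^ta(X_{s-})\,\mathrm dY_s.$$

We use the usual model of information-based complexity; see [19, Section 3]. An algorithm knows the law of $Y$. It evaluates $a$ and $f$ at points that may depend on random numbers and on earlier answers. Only these evaluations are counted. We set
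$$e_n(Y)=\inf_{\widehat S}\ \sup_{(a,f)\in\mathcal F}\mathbb E\big[|\widehat S(a,f)-S(a,f)|^2\big]^{1/2},$$
where the infimum is over algorithms using at most $n$ evaluations in expectation on every input.

### 1.2. Main results

Define
$$\gamma=\gamma(d,\beta)=\frac12+\frac1d-\frac{\beta-1}{2\max(d,\beta)}.$$

**Theorem 1.1.** *For all $d,m\in\mathbb N$, $\beta\in[1,2]$ and $Y\in\mathcal Y_\beta$, one has $e_n(Y)\le n^{-\gamma+o(1)}$.*

**Theorem 1.2.** *Let $d\in\mathbb N$, $m\ge d+1$ and $\beta\in[1,2]$. There are $c>0$ and $Y\in\mathcal Y_\beta$, with bounded jumps and no Gaussian part, such that*
$$e_n(Y)\ge c\,n^{-\gamma}(\log n)^{-5}$$
*for infinitely many $n$.*

The best exponent valid throughout $\mathcal Y_\beta$ is therefore as follows.

| | $\beta=1$ | $1<\beta<2$ | $\beta=2$ |
|---|---|---|---|
| $d=1$ | $\frac32$ | $1+\frac1{2\beta}$ | $\frac54$ |
| $d\ge2$ | $\frac12+\frac1d$ | $\frac12+\frac{3-\beta}{2d}$ | $\frac12+\frac1{2d}$ |

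For $d\ge2$ and arbitrary small-jump activity, accuracy $\varepsilon$ takes $\varepsilon^{-2d/(d+1)-o(1)}$ evaluations instead of roughly $\varepsilon^{-2}$.

**Remark 1.3.** The theorems concern the number of evaluations. Our algorithm uses extensive auxiliary computations, and we claim no comparable bound on its running time. Optimality refers to the class $\mathcal Y_\beta$. Particular drivers, such as Brownian motion, may admit a larger exponent.

### 1.3. Strategy of proof

We first read the data on a grid of mesh $\delta\asymp n^{-1/d}$. A multilevel sum then corrects for the finer resolutions $\varepsilon<\delta$. Its summands have variance $O(\varepsilon^2)$, and we show that one sample requires only about
$$c(\varepsilon)=\min\big\{(\delta/\varepsilon)^{2\beta},\ \varepsilon^{-2\beta/3}\big\}\tag{1.1}$$
evaluations.

This is too few to follow a path. We therefore estimate conditional moments of the transitions. These estimates need not be the moments of a probability measure. We move the particle according to a genuine probability measure and carry the discrepancy forward as a differential operator. The main task is to keep this operator bounded.

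Several ingredients come from earlier work.

- The control of the discrepancy by projection follows the idea of Blackwell's approachability theorem [3].
- Section 3.1 combines a discrete stochastic Taylor expansion [16] with sampling proportional to coefficients, as in Maurey's empirical method.
- Section 4.1 uses Hoeffding decompositions of symmetric functions, compare [6]. It is in the spirit of finite-dimensionality theorems for harmonic functions [15].
- The iterated regression in Section 4.2 is a variant of Krieg's method [17].
- The principle that matching laws can beat pathwise approximation appears in [5, 7, 10].

Section 2 reduces Theorem 1.1 to the construction of a sampler. Section 3 constructs it and treats the coarse levels. Section 4 treats the fine levels, and Section 5 proves Theorem 1.2. Standard estimates are collected in the Appendix.

## 2. The multilevel estimator (Theorem 1.1)

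Fix $Y\in\mathcal Y_\beta$ and $0<\vartheta<1/(20d)$, and let $n$ be large. Put
$$\rho=n^{-\vartheta},\qquad N=n^{10},$$
and let $\delta$ be a power of two with $\delta^{-d}\asymp n$.

Constants $c,C$ may depend on $d,m,Y,\vartheta$. We write $x\lesssim y$ if $x\le C(\log n)^Cy$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-r})$ for every $r$, uniformly in all other parameters. This property is preserved by polynomially many intersections.

### 2.1. Localisation and discretisation

We may assume that $f(0)=0$. Let $\mathrm{pr}$ be the projection onto $[-1,1]^d$, and replace $a$ and $f$ by $\rho a(\mathrm{pr}(\cdot)/\rho)$ and $\rho f(\mathrm{pr}(\cdot)/\rho)$. The new solution equals $\rho X$ until it leaves the cube. By Lemma A.1(a), the new value of $S$, divided by $\rho$, differs from the old one by $O(n^{-5})$. At the price of a factor $\rho^{-1}$ in the error, we may thus assume that the data are bounded by $C$ and depend only on $\mathrm{pr}(x)$.

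Let $\xi'_k$ be the sum of the jumps of $Y$ of size greater than one in $((k-1)/N,k/N]$. Take the increment of the rest of $Y$ on this interval, replace it by zero if its norm exceeds a large constant, and round it to $N^{-2}\mathbb Z^m$. Call the result $\xi_k$. The $\xi_k$ are i.i.d., take polynomially many values, and satisfy
$$|\xi_k|\le C,\qquad|\mathbb E\xi_k|\le C/N,\qquad\mathbb E|\xi_k|^\beta\le C/N.\tag{2.1}$$
We replace $X$ by the Euler chain with increments $\xi_1,\xi'_1,\dots,\xi_N,\xi'_N$. By Lemma A.1, this causes an error $O(N^{-1/2})$.

Fix a smooth compactly supported $\varphi$ whose integer translates sum to one, and put
$$a_\varepsilon(x)=\sum_{k\in\mathbb Z^d}a(\varepsilon k)\varphi(x/\varepsilon-k).$$
Then $|a-a_\varepsilon|\le C\varepsilon$, and $|\partial^\alpha a_\varepsilon|\le C_\alpha\varepsilon^{1-|\alpha|}$ for $|\alpha|\ge1$. On a ball of radius $\varepsilon$, the function $a_\varepsilon$ is determined by $O(1)$ evaluations. We define $f_\varepsilon$ in the same way. With $O(n)$ initial evaluations, we know $a_\delta$ and $f_\delta$ everywhere.

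At a level $\varepsilon\in[n^{-2},\delta/2]$, we consider the chain in $\mathbb R^{2d}$ with coefficient and integrand
$$A(x_1,x_2)=\begin{pmatrix}a_\varepsilon(x_1)\\a_{2\varepsilon}(x_2)\end{pmatrix},\qquad F(x_1,x_2)=f_\varepsilon(x_1)-f_{2\varepsilon}(x_2).$$
From now until Section 5, $X_k$ denotes this chain.

### 2.2. Weighted points

Put $\ell=\rho\varepsilon$ and fix $p\ge3$ with $\rho^{p+1}\le N^{-2}$. Let $\mathbb A$ be the algebra of polynomials in $t\in\mathbb R^{2d}$ modulo terms of degree greater than $p$. It carries the Euclidean norm of the coefficients. Let $\mathbb A_1$ consist of the elements with constant term one.

A *weighted point* is a pair $(x,B)\in\mathbb R^{2d}\times\mathbb A_1$. It acts on smooth functions by
$$[x,B]u=B(\ell\nabla)u(x).$$
With $\|u\|=\max_{|\alpha|\le p+1}\varepsilon^{|\alpha|}\sup|\partial^\alpha u|$, Taylor's formula gives
$$\big|[y+\ell w,B]u-[y,e^{w\cdot t}B]u\big|\le CN^{-2}|B|\,\|u\|\qquad(|w|\le3).\tag{2.2}$$

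An Euler step $\phi_z(x)=x+A(x)z$ transports weighted points exactly. Indeed, $[x,B](u\circ\phi_z)=[\phi_z(x),\mathcal T_{x,z}B]u$, where
$$\mathcal T_{x,z}B=B(\nabla_v)\exp\big(t\cdot(\phi_z(x+\ell v)-\phi_z(x))/\ell\big)\Big|_{v=0}.$$
The linear map $\mathcal T_{x,z}$ is a polynomial of degree at most $p$ in $z$, has bounded coefficients, and equals the identity at $z=0$. By (2.1),
$$\mathbb E|\mathcal T_{x,\xi_1}B|^r\le(1+C_r/N)|B|^r\qquad(r\ge2).\tag{2.3}$$
Apply the same argument with $(\varepsilon,p+1)$ in place of $(\ell,p)$. It shows that the transition operators for up to $N$ increments $\xi_k$ are uniformly bounded for $\|\cdot\|$, and that $\|u\circ\phi_z\|\le C(1+|z|)^{p+1}\|u\|$.

The following proposition is proved in Sections 3 and 4.

**Proposition 2.1.** *Let $(X_k,B_k)$ be the image of a weighted point $(x,B)$ under $\xi_1,\dots,\xi_k$, where $k\le N$. With $\lesssim\rho^{-14}c(\varepsilon)$ expected evaluations, one can generate a weighted point $(x',B')$ such that, for all $u$,*
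$$\mathbb E|B'|^2\le C|B|^2,\qquad\big|\mathbb E[x',B']u-\mathbb E[X_k,B_k]u\big|\le CN^{-1}|B|\,\|u\|.$$

### 2.3. Proof of Theorem 1.1

*1st step.* We generate one sample at level $\varepsilon$. Draw the $\xi'_k$ and start from $(0,1)$. Apply Proposition 2.1 between the nonzero $\xi'_k$, and transport exactly across each of them.

For every $r$, the product of the factors $C(1+|\xi'_k|)^r$ over the nonzero $\xi'_k$ has bounded expectation. The final weighted point therefore satisfies
$$\mathbb E|B'|^2\le C,\qquad|\mathbb E[x',B']u-\mathbb Eu(X_N)|\le CN^{-1}\|u\|,$$
and the expected cost is $\lesssim\rho^{-14}c(\varepsilon)$.

Our sample is $[x',B']F$. Its bias is $O(N^{-1})$. Since $B'$ has constant term one,
$$[x',B']F=F(x')+O(\varepsilon|B'|),$$
$$[x',B']F^2=F(x')^2+O\big(|B'|(\varepsilon|F(x')|+\varepsilon^2)\big).$$
Lemma A.1(b) gives $\mathbb EF(X_N)^2\le C\varepsilon^2$. Taking $u=F^2$, we obtain
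$$\mathbb EF(x')^2\le C\varepsilon^2+C\varepsilon\,(\mathbb EF(x')^2)^{1/2}.$$
Thus the sample has second moment at most $C\varepsilon^2$.

*2nd step.* The expectation for $(a_\delta,f_\delta)$ needs no further evaluations. We add the levels $\varepsilon=\delta/2,\delta/4,\dots,\varepsilon_*$, where $\varepsilon_*\asymp n^{-\gamma}$. At each level we average $\lceil n/c(\varepsilon)\rceil$ independent samples. We claim that
$$\varepsilon^2c(\varepsilon)\le Cn^{1-2\gamma}\qquad(\varepsilon_*\le\varepsilon\le\delta).\tag{2.4}$$

The two terms in (1.1) agree at $\varepsilon=\delta^{3/2}$. There $\varepsilon^2c(\varepsilon)$ takes its maximum $\delta^{3-\beta}$, which proves (2.4) for $d\ge2$. For $d=1$, the function $\varepsilon^2(\delta/\varepsilon)^{2\beta}$ is nonincreasing, and $(\delta/\varepsilon_*)^{2\beta}\asymp n$. So (2.4) holds in this case too.

In particular, $c(\varepsilon)\le c(\varepsilon_*)\le Cn$. The total cost is $\lesssim\rho^{-14}n$, the bias is $O(n^{-\gamma})$, and the variance is $\lesssim n^{-2\gamma}$. Localisation costs a further factor $\rho^{-1}$ in the error. Since $\vartheta$ can be arbitrarily small, the theorem follows. ∎

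## 3. The sampler (Proposition 2.1)

Call a level *coarse* if $\varepsilon\ge\delta^{3/2}$, and *fine* otherwise. The sampler advances in blocks of random length. For a block starting from $(x,B)$, we use the following parameters.

| | coarse | fine |
|---|---|---|
| $\eta$ | $\rho^2\ell/\delta$ | $(\rho^2\ell)^{2/3}$ |
| $\theta(z)$ | $1_{\{\lvert z\rvert\le\eta\}}$ | $\min\{1,(\eta/\lvert z\rvert)^\beta\}$ |
| $\widetilde A$ | $(a_\delta,a_\delta)$, rounded entrywise to $\delta\mathbb Z$ | the constant $A(x)$ |
| $\mu(y)$ | $\delta/\ell$ | $1+\lvert y-x\rvert/\ell$ |

In both cases, $\widetilde A$ is known and $|A-\widetilde A|\le C\ell\mu$. Put
$$\tau=\rho\eta^\beta,\qquad\pi_0=(N\tau)^{-1}.$$
Then $n^{-3}\le\tau\le\rho$. At fine levels, we also have $\ell\le\eta$ and $\tau^2\le\varepsilon^\beta$.

We *retain* each increment $\xi_j$ independently with probability $(1-\pi_0)\theta(\xi_j)$. By (2.1), the probability $\pi_*$ that an increment is not retained satisfies $\pi_*\asymp\pi_0$. Put
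$$M=\lceil1/\pi_*\rceil,\qquad i_0=\lceil\log^2n\rceil,\qquad T_{\max}=(i_0+3)M\lesssim N\tau.$$

Let $T$ be the length of the initial run of retained increments. We cap it at $T_{\max}$ and at one less than the number of remaining increments. The block consists of these increments $\zeta_1,\dots,\zeta_T$ and the next increment $\xi_*$. We may regard $(\zeta_j)$ as an i.i.d. sequence independent of $(T,\xi_*)$, with density $\theta/\mathbb E\theta(\xi_1)$ relative to the law of $\xi_1$.

At fine levels, we use blocks only while more than $T_{\max}$ increments remain. The last stretch is transported exactly.

Let $(X_*,B_*)$ be the exact image of $(x,B)$ under the block, and put $\Delta=B_*-B$. Then
$$|\mathbb E\Delta|\le C\tau|B|,\qquad\mathbb E|\Delta|^2\le C\tau|B|^2,\qquad\mathbb E|\xi_*|^2\le C\tau.\tag{3.1}$$
To see this, note that $T+1$ is a stopping time. The increment $B_j-B_{j-1}$ has conditional mean $O(|B_{j-1}|/N)$ and conditional second moment $O(|B_{j-1}|^2/N)$. Moreover,
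$$\mathbb E[|B_{j-1}|^2;\,T+1\ge j]\le C(1-\pi_0)^{j-1}|B|^2.$$
Summing over $j$ gives (3.1).

**Proposition 3.1.** *Jointly with $T$, one can generate a weighted point $(x',B')$ with the following properties.*

1. *$\mathbb E|B'|^2\le(1+C\tau)|B|^2$.*
2. *$|\mathbb E[x',B']u_T-\mathbb E[X_*,B_*]u_T|\le CN^{-2}|B|$ for every family $(u_j)$ with $\|u_j\|\le1$.*
3. *The expected number of evaluations is $\lesssim\tau^{-1}$ at coarse levels and $\lesssim\rho^{-2}$ at fine levels.*

**Lemma 3.2.** *Exact transport over $k\le N$ increments $\xi_j$ needs $\lesssim1+k/(N\varepsilon^\beta)$ evaluations w.o.p., and always at most $CN$.*

*Proof.* Consider a window of $\lceil N\varepsilon^\beta\rceil$ increments. By (2.1) and Lemma A.2, w.o.p. only $\lesssim1$ of them exceed $\varepsilon$, and all partial sums of $A(X_{j-1})\xi_j1_{\{|\xi_j|\le\varepsilon\}}$ in the window are $\lesssim\varepsilon$. This part of the path is thus covered by $\lesssim1$ balls of radius $\varepsilon$. Each grid value has to be read only once. ∎

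*Proof of Proposition 2.1.* Let $u_j(x)=\mathbb E[u(X_k)\mid X_j=x]$, so that $\|u_j\|\le C\|u\|$. Exact transport up to a stopping time preserves the expectation of $[X_j,B_j]u_j$. By Proposition 3.1, each block changes this expectation by at most $CN^{-2}\|u\|$ times the mean norm of the current weight.

With probability bounded below, a block uses either at least $M$ increments or all remaining ones. Thus $C/\tau\le N$ blocks suffice w.o.p. We stop after that many blocks in any case. Property 1 and (2.3) give $\mathbb E|B'|^2\le C|B|^2$. The Cauchy–Schwarz inequality handles the event that the run is unfinished, and the bias estimate follows.

At coarse levels, the cost is $\lesssim\tau^{-2}\le\rho^{-14}(\delta/\varepsilon)^{2\beta}$. At fine levels, the last stretch costs $\lesssim1+\tau\varepsilon^{-\beta}\le2/\tau$. The total cost there is $\lesssim\rho^{-2}\tau^{-1}\le\rho^{-7}\varepsilon^{-2\beta/3}$. ∎

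It remains to prove Proposition 3.1.

### 3.1. Estimation of conditional moments

Define the reference path, its endpoint and the true displacement by
$$\Xi_0=x,\quad\Xi_j=\Xi_{j-1}+\widetilde A(\Xi_{j-1})\zeta_j,\quad y=\phi_{\xi_*}(\Xi_T),\quad w=(X_*-y)/\ell.$$
The $\Xi_j$ lie in a known set of polynomial size. Put
$$\mu_j=\mu(\Xi_{j-1}),\qquad z_j=|\zeta_j|1_{\{|\zeta_j|>\eta\}},\qquad\Lambda=\eta+\sum_{j\le T}z_j.$$

At coarse levels, set $\omega=\rho^2$, $R=0$ and $\kappa=1$, and let $\mathcal E$ be the sure event. At fine levels, let $\omega$ be the smallest power of two that is at least
$$\ell^{-1}\Big(\eta\Lambda+\sum_{i<j\le T}z_iz_j\Big),$$
and set
$$\mathcal E=\{\omega\le\rho,\ T\le i_0M\},\qquad\kappa=\Lambda+|\xi_*|+\omega^2,$$
$$G_j=\ell^{-1}\big(A(\Xi_{j-1})-A(x)\big)1_{\{j\le i_0M\}},\qquad R=\sum_{j\le T}G_j\zeta_j.$$

In both cases, let $\mathcal G=\sigma(T,\xi_*,\Xi_T,\omega)$. This $\sigma$-field contains $\mathcal E$ and has polynomially many atoms. Conditional laws of the increments given $\mathcal G$ are known to the algorithm.

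Call a term *negligible* if its $L^2$-norm is $O(N^{-2}|B|)$. By (2.3), a term bounded by a power of $n$ times $\max_j|B_j|$ is negligible if it vanishes w.o.p.

**Lemma 3.3.**

(a) *On $\mathcal E$, one has $|w|\lesssim\omega$ and $|w-R|\lesssim\kappa$ w.o.p. The bound $|R|\lesssim\omega$ holds w.o.p. also outside $\mathcal E$.*

(b) *Given $\mathcal G$, one can generate on $\mathcal E$, with $O(1)$ evaluations, an element $K\in\mathbb A$ without constant term such that, up to a negligible term,*
$$\mathbb E[K\mid\mathcal G]=\mathbb E\big[e^{w\cdot t}B_*-B-(R\cdot t)B\,\big|\,\mathcal G\big].$$
*Moreover, $\mathbb E[|K|^2;\mathcal E]\lesssim\mathbb E[\kappa^2;\mathcal E]\,|B|^2$.*

*Proof. 1st step.* Let $(\psi_j)$ be predictable row vectors of norm at most one. We show that w.o.p., for all $k\le T$,
$$\Big|\sum_{j\le k}\psi_j\zeta_j\Big|\lesssim\eta+\sum_{j\le k}z_j,\qquad\Big|\sum_{j\le k}\mu_j\psi_j\zeta_j\Big|\lesssim\omega,\qquad\sum_{j\le T}\mu_j^2|\zeta_j|^2\lesssim\omega^2.\tag{3.2}$$

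By (2.1), the variable $\zeta_j1_{\{|\zeta_j|\le\eta\}}$ has mean $O(\eta^{1-\beta}/N)$ and second moment $O(\eta^{2-\beta}/N)$. Lemma A.2 therefore bounds the contribution of these small increments to the first sum by $\lesssim\eta$, and the sum of their squares by $\lesssim\eta^2$.

Apply this also to $2^{-i}\mu_j1_{\{\mu_j\le2^i\}}\psi_j$ for the $O(\log n)$ relevant values of $i$. The second sum in (3.2), and the square root of the third, are then
$$\lesssim\eta\max_{j\le T}\mu_j+\sum_{j\le T}\mu_jz_j.$$
At coarse levels, this equals $\omega$. At fine levels, the first bound and $\ell\le\eta$ give $\mu_j\lesssim(\eta+\sum_{i<j}z_i)/\ell$. This proves (3.2), and with it the bound on $R$.

*2nd step.* We bound iterated sums. A *linear letter* is a pair $\lambda=(b,i)$, where $b$ is a possible reference point and $i\le m$. A *quadratic letter* is a pair $\lambda=(b,z)$, where $z\ne0$ is a possible increment with $\mu(b)|z|\le1$. Set
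$$\chi_j(b,i)=1_{\{\Xi_{j-1}=b\}}\mu_j\zeta_j^i,\qquad\chi_j(b,z)=1_{\{\Xi_{j-1}=b,\ \zeta_j=z\}}\mu_j^2|z|^2.$$
Fix $r$, and let $\psi_j(\lambda_1,\dots,\lambda_r)$ be predictable and bounded by one. Then w.o.p. on $\mathcal E$,
$$\Big|\sum_{j_1<\dots<j_r\le T}\ \sum_{\lambda_1,\dots,\lambda_r}\psi_{j_1}(\lambda_1,\dots,\lambda_r)\prod_{i=1}^r\chi_{j_i}(\lambda_i)\Big|\lesssim\omega^r.\tag{3.3}$$

To prove this, fix a possible value of $\omega$ and sum successively over $(j_1,\lambda_1),(j_2,\lambda_2),\dots$. Suppose that the partial sums after $i$ summations are $\lesssim\omega^i$, for every choice of the remaining letters. Truncated at this bound, they are predictable coefficients for the next summation. The second and third estimates in (3.2) give a further factor $\lesssim\omega$. There are only polynomially many choices of letters, so a union bound completes the induction.

*3rd step.* Start the exact chain at $x+\ell v$, drive it by $(\zeta_j)$, and put $U_j(v)=(X_j-\Xi_j)/\ell$. Then $U_0(v)=v$ and
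$$U_j=U_{j-1}+H(\Xi_{j-1},U_{j-1})\zeta_j,\qquad H(b,U)=\frac{A(b+\ell U)-\widetilde A(b)}{\ell}.$$
We have $|H(b,U)|\le C(\mu(b)+|U|)$, and all $U$-derivatives of positive order are bounded. Stop when $|U_j(0)|>1$ and apply (3.2). This shows that $\max_{j\le T}|U_j(0)|\lesssim\omega$ w.o.p. on $\mathcal E$. In particular, $|w|\lesssim\omega$.

For a smooth function $\Gamma$, write $H=H(b,U)$ and define
$$L_{(b,i)}\Gamma(U)=\frac{\nabla\Gamma(U)\cdot He_i}{\mu(b)},\qquad L_{(b,z)}\Gamma(U)=\frac{\Gamma(U+Hz)-\Gamma(U)-\nabla\Gamma(U)\cdot Hz}{\mu(b)^2|z|^2}.$$
By Taylor's formula, these operators preserve uniform local bounds on all derivatives. When $\mu_j|\zeta_j|\le1$, we have exactly
$$\Gamma(U_j)-\Gamma(U_{j-1})=\sum_\lambda\chi_j(\lambda)L_\lambda\Gamma(U_{j-1}).$$
By (3.2), this holds for all $j\le T$ w.o.p. on $\mathcal E$.

Take $\Gamma(U)=\exp\big(t\cdot(\phi_{\xi_*}(\Xi_T+\ell U)-y)/\ell\big)$. Iterate the identity $q$ times and apply $B(\nabla_v)$ at $v=0$. This gives
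$$e^{w\cdot t}B_*=\sum_{\boldsymbol\lambda}I(\boldsymbol\lambda)v_{\boldsymbol\lambda}+\mathrm{Rem},$$
where $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_r)$ runs over the words of length $0\le r<q$, and
$$I(\boldsymbol\lambda)=\sum_{j_1<\dots<j_r\le T}\prod_i\chi_{j_i}(\lambda_i),\qquad v_{\boldsymbol\lambda}=B(\nabla)L_{\lambda_1}\cdots L_{\lambda_r}\Gamma(0).$$
Each $v_{\boldsymbol\lambda}$ is $\mathcal G$-measurable, is bounded by $C|B|$, and is determined by $O(1)$ evaluations.

The remainder has the form (3.3) with $r=q$. Its coefficients are bounded by $C|B_{j_1-1}|$ as long as $|U_{j_1-1}(0)|\le1$. By (2.3), $\max_j|B_j|\le N|B|$ w.o.p. We remove the dependence of $\Gamma$ on $\mathcal G$ by a union bound over the atoms of $\mathcal G$. Thus $|\mathrm{Rem}|\lesssim N\rho^q|B|$ w.o.p. on $\mathcal E$. For a sufficiently large fixed $q$, the remainder is negligible.

*4th step.* Subtract $B$ from the term of the empty word, and $(R\cdot t)B$ from the terms of the single linear letters. On $\mathcal E$, up to a negligible term,
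$$e^{w\cdot t}B_*-B-(R\cdot t)B=\sum_{\boldsymbol\lambda}I(\boldsymbol\lambda)v'_{\boldsymbol\lambda},\qquad|v'_{\boldsymbol\lambda}|\le Cc_{\boldsymbol\lambda}|B|.\tag{3.4}$$
None of the $v'_{\boldsymbol\lambda}$ has a constant term. At coarse levels, we take $c_{\boldsymbol\lambda}=1$. At fine levels, we can take
$$c_\emptyset=|\xi_*|,\qquad c_{(b,i)}=\mu(b)^{-1}+|\xi_*|,$$
and $c_{\boldsymbol\lambda}=1$ for all other words. This is because $\Gamma(U)=e^{U\cdot t}+O(|\xi_*|)$ and $H(b,U)=H(b,0)+O(1)$ locally, together with all derivatives.

Use (3.2), (3.3) and a union bound over the atoms. For any $\mathcal G$-measurable numbers $|s_{\boldsymbol\lambda}|\le1$, we obtain
$$\Big|\sum_{\boldsymbol\lambda}s_{\boldsymbol\lambda}c_{\boldsymbol\lambda}I(\boldsymbol\lambda)\Big|\lesssim\kappa\qquad\text{w.o.p. on }\mathcal E.\tag{3.5}$$
For $B=1$, the linear part of (3.4) now gives $|w-R|\lesssim\kappa$. This completes (a).

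Let $\bar I(\boldsymbol\lambda)=\mathbb E[I(\boldsymbol\lambda)\mid\mathcal G]$, which is known to the algorithm. Choose $s_{\boldsymbol\lambda}=\operatorname{sign}\bar I(\boldsymbol\lambda)$ in (3.5) and condition on $\mathcal G$. This shows that $\Sigma=\sum c_{\boldsymbol\lambda}|\bar I(\boldsymbol\lambda)|$ satisfies $\mathbb E[\Sigma^2;\mathcal E]\lesssim\mathbb E[\kappa^2;\mathcal E]$.

Finally, draw one word with probability $c_{\boldsymbol\lambda}|\bar I(\boldsymbol\lambda)|/\Sigma$ and put $K=\Sigma\,s_{\boldsymbol\lambda}v'_{\boldsymbol\lambda}/c_{\boldsymbol\lambda}$. If $\Sigma=0$, put $K=0$. This proves (b). ∎

In what follows, we replace $w$ by zero when the bound $|w|\lesssim\omega$ fails. This causes only negligible changes and ensures that $|w|\le1$ on $\mathcal E$.

### 3.2. The projection

A *representation* of $J\in\mathbb A_1$ is a finitely supported law of a pair $(w^\sharp,B^\sharp)$ with
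$$|w^\sharp|\le3,\qquad B^\sharp\in\mathbb A_1,\qquad\mathbb E[e^{w^\sharp\cdot t}B^\sharp]=J.$$
The point mass at $(0,J)$ is an example. Let $\Psi(J)$ be the infimum of $\mathbb E|B^\sharp|^2$ over all representations.

The sampler first draws the increments of the block. On $\mathcal E^c$, it returns $(X_*,B_*)$. On $\mathcal E$, it keeps only the information in $\mathcal G$ and forms an estimate $\widehat J\in\mathbb A_1$ such that, up to a negligible term,
$$\mathbb E[\widehat J\mid\mathcal G]=\mathbb E[e^{w\cdot t}B_*\mid\mathcal G].\tag{3.6}$$
It then samples from a representation of $\widehat J$ whose value is within $\tau$ of $\Psi(\widehat J)$, and returns $(y+\ell w^\sharp,B^\sharp)$.

For property 1 of Proposition 3.1, it suffices to show that
$$\mathbb E[\Psi(\widehat J);\mathcal E]+\mathbb E[|B_*|^2;\mathcal E^c]\le(1+C\tau)|B|^2.\tag{3.7}$$
Property 2 then follows from (2.2) and (3.6). To prove (3.7), we may use *any* representation, including one that depends on values of $A$ that the algorithm has not seen.

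*Proof of Proposition 3.1 at coarse levels.* Let $\widehat J$ be $B$ plus the average of $\lceil1/\tau\rceil$ conditionally independent copies of $K$. Put
$$Z=\widehat J-\mathbb E[e^{w\cdot t}B_*\mid\mathcal G].$$
Its conditional mean is negligible. Repeating the averaging a further $\lesssim1$ times, we ensure that $\mathbb E|Z|^2\le\tau|B|^2$.

Given $\mathcal G$, the variable $Z$ is independent of $(w,B_*)$. Hence the conditional law of $(w,\ B_*+e^{-w\cdot t}Z)$ given $(\mathcal G,Z)$ represents $\widehat J$. In the expected squared norm, the mixed term is $O(N^{-2}|B|^2)$. Now (3.1) gives (3.7). ∎

## 4. The fine levels

At fine levels, we cannot afford to make the error in the conditional mean small. Instead, we make it smaller, in every direction, than the conditional fluctuation of the true displacement. The projection can then absorb it.

We begin with moment bounds. Put $\omega_0=\eta^2/\ell=\rho^2\sqrt\eta$. The choice of $\theta$ gives
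$$\mathbb Ez_j^{2\beta}\le C\eta^\beta/N,\qquad\mathbb Ez_j\le C\eta^{1-\beta}/N,\qquad\mathbb E|\zeta_j|^2\le C\eta^{2-\beta}/N.$$
By Lemma A.3, $\|\Lambda\|_{L^{2\beta}}\lesssim\eta$ and $\|\omega\|_{L^{2\beta}}\lesssim\omega_0$. We also have $\omega_0^{2\beta}=\rho^{4\beta-1}\tau$ and $\mathbb P(T>i_0M)\le e^{-i_0}$. Together with (3.1), this yields
$$\mathbb P(\mathcal E^c)+\mathbb E[\omega^2;\mathcal E^c]+\mathbb E[\omega^4;\mathcal E]\lesssim\rho\tau,\qquad\mathbb E[\kappa^2;\mathcal E]\lesssim\tau/\rho.\tag{4.1}$$

Let $\bar\zeta$ and $Q$ be the mean and covariance matrix of $\zeta_1$, and put $Q'=Q+(\rho\pi_*N^2)^{-1}\mathrm{Id}$. For every row vector $v$,
$$(v\bar\zeta)^2\le C\rho\pi_*\,vQ'v^{\mathsf T}.\tag{4.2}$$
This estimate is the reason for retaining some of the large increments. To prove it, use the Cauchy–Schwarz inequality:
$$\big(\mathbb E[v\xi_1(1-\theta)]\big)^2\le\mathbb E[(v\xi_1)^2\theta]\ \mathbb E[\theta^{-1};|\xi_1|>\eta]\le C\rho\pi_*\,\mathbb E(v\zeta_1)^2.$$
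Since $|\mathbb E\xi_1|\le C/N$ and $\rho\pi_*\to0$, this implies (4.2).

### 4.1. Integrands with small conditional variance

Let $\mathcal K$ be the space of predictable row vector processes $g=(g_j)$ vanishing for $j>i_0M$. It is a finite-dimensional Hilbert space with
$$\|g\|^2=\mathbb E\sum_{j\le T}g_jQ'g_j^{\mathsf T}=\|g\|_1^2+\|g\|_2^2.$$
The two summands correspond to $Q$ and $Q'-Q$. Define
$$R(g)=\sum_{j\le T}g_j\zeta_j,\qquad\mathcal V(g)=\mathbb E\operatorname{Var}(R(g)\mid\mathcal G)+\|g\|_2^2.$$
The quadratic form $\mathcal V$ is known to the algorithm. For fixed $T$, the variables generating $\mathcal G$ are invariant under permutations of $\zeta_1,\dots,\zeta_T$.

**Lemma 4.1.** *There is a known subspace $\mathcal H\subset\mathcal K$ of dimension $\lesssim1$ such that $\operatorname{dist}(g,\mathcal H)^2\lesssim\mathcal V(g)$ for all $g\in\mathcal K$.*

*Proof. 1st step.* Put $R_k^0=\sum_{j\le k}g_j(\zeta_j-\bar\zeta)$. Its Hoeffding decomposition is an orthogonal sum
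$$R_k^0=\sum_{\emptyset\ne S\subset\{1,\dots,k\}}f_S((\zeta_j)_{j\in S}).$$
Each $f_S$ is centred in every variable, does not depend on $k$, and is linear in $\zeta_{\max S}-\bar\zeta$. The squared $L^2$-distance of $R_k^0$ from the symmetric functions is
$$V_k=\sum_{S\subset\{1,\dots,k\}}\|f_S-h_{k,|S|}\|_{L^2}^2,$$
where $h_{k,r}$ are the symmetric kernels of the orthogonal projection. Put $V^0=\sum_k\mathbb P(T=k)V_k$. Permutation invariance gives
$$V^0\le\mathbb E\operatorname{Var}(R_T^0\mid\mathcal G).$$

Call $(iM,(i+1)M]$ the $i$th window. For $0\le i<i_0$, choose $k_i$ in window $i+2$ minimising $V_k$. The probability that $T$ lies in that window is at least $c\,\mathbb P(T>iM)$. Therefore
$$\sum_{i<i_0}\mathbb P(T>iM)V_{k_i}\le CV^0.\tag{4.3}$$

*2nd step.* Put $r_0=i_0^3$. Suppose that $\max S$ lies in window $i$, and write $r=|S|$ and $h=h_{k_i,r}$.

Let $\Pi_l$ project onto the kernels that are linear in the $l$th centred variable. These projections commute; let $\Pi$ be their product. Since $h$ is symmetric and $\Pi_rf_S=f_S$,
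$$\|h-\Pi h\|_{L^2}^2\le\sum_{l\le r}\|h-\Pi_lh\|_{L^2}^2\le r\|h-f_S\|_{L^2}^2.$$
Thus, for $r\le r_0$,
$$\|f_S-\Pi h\|_{L^2}^2\le Cr_0\|f_S-h\|_{L^2}^2.\tag{4.4}$$

For $r>r_0$, we have $\binom{(i+1)M}{r}\le e^{-r_0/(i_0+1)}\binom{k_i}{r}$. Hence
$$\sum_{\substack{\max S\le(i+1)M\\|S|>r_0}}\|h_{k_i,|S|}\|_{L^2}^2\le e^{-r_0/(i_0+1)}\,\mathbb E|R_{k_i}^0|^2\le e^{Ci_0-r_0/(i_0+1)}\|g\|_1^2.\tag{4.5}$$
The last inequality uses $\mathbb P(T\ge i_0M)\ge e^{-Ci_0}$.

Let $\mathcal H_0$ consist of the processes whose kernels vanish for $|S|>r_0$ and are otherwise symmetric multilinear forms depending only on $|S|$ and the window of $\max S$. Modulo null vectors of $\|\cdot\|_1$, its dimension is at most $i_0(r_0+1)^{m+1}\lesssim1$. By (4.3)–(4.5),
$$\inf_{g'\in\mathcal H_0}\|g-g'\|_1^2\le Cr_0V^0+\tfrac12\|g\|_1^2.$$
Consequently, $\|g\|_1^2\lesssim V^0$ on a subspace of codimension $\lesssim1$.

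*3rd step.* By (4.2),
$$\mathbb E|R(g)-R_T^0|^2\le T_{\max}\,\mathbb E\sum_{j\le T}(g_j\bar\zeta)^2\lesssim\rho\|g\|^2.$$
On the subspace just found, we get $\|g\|^2\lesssim\mathcal V(g)+\rho\|g\|^2$. Thus $\|g\|^2\le L\,\mathcal V(g)$ there, for some $L\lesssim1$.

Let $\mathcal H$ be spanned by the eigenvectors of $\mathcal V$ with eigenvalue less than $1/L$. The min–max principle gives $\dim\mathcal H\lesssim1$. The spectral decomposition gives $\operatorname{dist}(g,\mathcal H)^2\le L\,\mathcal V(g)$ for all $g$. ∎

### 4.2. Estimation of the conditional mean

**Lemma 4.2.** *With $\lesssim\rho^{-2}$ expected evaluations, one can generate an estimate $\widehat R$ such that $D=\widehat R-\mathbb E[R\mid\mathcal G]$ satisfies $\mathbb E[D\mid\mathcal G]=0$ and $\|D\|_{L^r}\le C_r\omega_0$ for all $r$. Moreover, for every unit row vector $v$,*
$$\mathbb E(vD)^2\lesssim\rho^2\big(\mathbb E\operatorname{Var}(vR\mid\mathcal G)+\tau\big).$$

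*Proof.* We have the known bound $|G_j|\le C|\Xi_{j-1}-x|/\ell$. Further, $T_{\max}\operatorname{tr}Q'\lesssim\eta^2$, and (4.2) gives $\mathbb E|\Xi_j-x|^2\lesssim\eta^2$ for $j\le T_{\max}$. Therefore
$$\|vG\|^2\lesssim\omega_0^2,\qquad\|vG\|_2^2\lesssim\frac{\eta^2\tau^2}{\rho\ell^2}\le\tau.\tag{4.6}$$
These estimates use only the known bound on $G_j$.

*1st step: regression.* The space $\mathcal K$ is a vector-valued $L^2$-space over the points $(j,\zeta_1,\dots,\zeta_{j-1})$. A point value of $G$ costs $O(1)$ evaluations.

Let $h$ belong to an orthonormal basis of $\mathcal H$. Sample a point with density $h_jQ'h_j^{\mathsf T}$. Then
$$\frac{g_jQ'h_j^{\mathsf T}}{h_jQ'h_j^{\mathsf T}}$$
is an unbiased estimate of $\langle g,h\rangle$ with second moment at most $\|g\|^2$. Averaging $2\dim\mathcal H$ samples for each basis element gives a random linear map $\widehat P:\mathcal K\to\mathcal H$ with
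$$\mathbb E\|g-\widehat Pg\|^2\le\operatorname{dist}(g,\mathcal H)^2+\tfrac12\|g\|^2.$$

Apply independent copies of this map to the successive residuals $i_0$ times. Use the same sample points for all rows of $G$, and choose them independently of the block. With $\lesssim1$ evaluations, we obtain a known process $\widehat G$ such that, by linearity,
$$\mathbb E\|v(G-\widehat G)\|^2\le2\operatorname{dist}(vG,\mathcal H)^2+2^{-i_0}\|vG\|^2.\tag{4.7}$$

*2nd step: the residual.* If $T=0$, put $\widehat R=0$. Otherwise, for $j\le T$, put
$$\alpha_j=\frac{\zeta_j+\dots+\zeta_T}{T-j+1}.$$
Exchangeability gives $\mathbb E[g_j\zeta_j\mid\mathcal G]=\mathbb E[g_j\alpha_j\mid\mathcal G]$.

Draw fresh increments from their conditional law given $\mathcal G$. Draw an index $j\le T$ with probability $p_j$ proportional to $(T-j+1)^{-1}$. Then $\Theta(g)=g_j\alpha_j/p_j$ has conditional mean $\mathbb E[R(g)\mid\mathcal G]$. By (4.2),
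$$\mathbb E\Theta(g)^2\lesssim\mathbb E\sum_{j\le T}\big(g_jQg_j^{\mathsf T}+T_{\max}(g_j\bar\zeta)^2\big)\lesssim\|g\|^2.\tag{4.8}$$

The vector $\Theta=\Theta(G-\widehat G)$ has the known majorant
$$\bar\Theta=p_j^{-1}\big(C\ell^{-1}|\Xi_{j-1}-x|\,|\alpha_j|+|\widehat G_j\alpha_j|\big).$$
By (4.6)–(4.8), $\mathbb E\bar\Theta^2\lesssim\omega_0^2$. Put $s=\mathbb E[\bar\Theta\mid\mathcal G,\widehat G]$. If $s=0$, there is nothing to estimate.

Otherwise, change the sampling law by the density $(1+\bar\Theta/s)/2$ and divide $\Theta$ by this density. The resulting estimate has the same conditional mean and is bounded by $2s$. Its second moment in each direction has at most doubled.

Let $\widehat R$ be the average of $\lceil\rho^{-2}+s^2/\omega_0^2\rceil$ such samples plus the known quantity $\mathbb E[R(\widehat G)\mid\mathcal G,\widehat G]$. The expected cost is $\lesssim\rho^{-2}$. Hoeffding's inequality gives the $L^r$-bounds. Finally,
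$$\mathbb E(vD)^2\lesssim\rho^2\,\mathbb E\|v(G-\widehat G)\|^2,$$
and (4.6), (4.7) and Lemma 4.1 finish the proof. ∎

### 4.3. Proof of Proposition 3.1 at fine levels

Let $\bar K$ be the average of $\lceil\rho^{-2}\rceil$ conditionally independent copies of $K$, and set
$$\widehat J=B+(\widehat R\cdot t)B+\bar K.$$
This satisfies (3.6). By Lemma 3.2 and (4.1), exact transport on $\mathcal E^c$ has expected cost $\lesssim1$. Thus property 3 holds, and only (3.7) remains. Until the last paragraph of the proof, all unconditional expectations are restricted to $\mathcal E$.

*1st step.* Replace $D$ by $D1_{\{|D|\le1\}}$, which is a negligible change. By Lemma 3.3 and (4.1),
$$\widehat J=\mathbb E[e^{w\cdot t}B_*\mid\mathcal G]+(D\cdot t)B+Z,\qquad\mathbb E|Z|^2\le C\tau|B|^2,$$
where $D$ and $Z$ have negligible conditional means.

Put $\bar w=\mathbb E[w\mid\mathcal G]$ and $w'=w-\bar w$. By (4.1) and Lemma 4.2,
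$$\mathbb E\big[|\bar w|^4+|w'|^4+|D|^4\big]\le\tau.\tag{4.9}$$

Let $V_w=\mathbb E[w'w'^{\mathsf T}]$ and $V_D=\mathbb E[DD^{\mathsf T}]$. Lemma 3.3(a) and (4.1) bound the mean conditional variance of $vR$, over the whole probability space, by $\lesssim vV_wv^{\mathsf T}+\tau/\rho$. Lemma 4.2 therefore gives
$$V_D\preceq\tfrac12V_w+\tau\,\mathrm{Id}.$$
It follows that $\Upsilon=V_w-V_D+2\tau\,\mathrm{Id}$ is positive definite and satisfies
$$V_w\preceq2\Upsilon,\qquad V_D\preceq\Upsilon,\qquad|\Upsilon|\le C\sqrt\tau.\tag{4.10}$$

*2nd step.* We expand $\widetilde B=e^{-(\bar w+D)\cdot t}\widehat J$. First,
$$P:=\mathbb E[e^{w'\cdot t}B_*\mid\mathcal G]-B=\mathbb E\big[\Delta+\tfrac12(w'\cdot t)^2B+(w'\cdot t)W_1\,\big|\,\mathcal G\big],$$
with $|W_1|\le C(|\Delta|+|w'|^2|B|)$. Next, the term
$$Z'=e^{-\bar w\cdot t}\big((D\cdot t)B+Z\big)-(D\cdot t)B$$
has negligible conditional mean and satisfies $|Z'|\le C(|\bar w||D||B|+|Z|)$. Thus
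$$\widetilde B=e^{-D\cdot t}\big(B+(D\cdot t)B+P+Z'\big)=B+P+Z'-\tfrac12(D\cdot t)^2B+(D\cdot t)W_2,$$
with $|W_2|\le C(|D|^2|B|+|P|+|Z'|)$. The elements $W_1,W_2$ have no constant term.

By (3.1) and (4.9), each of $W_1$, $W_2$ and $\widetilde B-B$ has $L^2$-norm at most $C\sqrt\tau|B|$. For $i\le2d$, define the deterministic elements
$$E_i=\mathbb E\big[(\Upsilon^{-1/2}w')_iW_1+(\Upsilon^{-1/2}D)_iW_2\big].$$
By (4.10) and the Cauchy–Schwarz inequality, $|E_i|\le C\sqrt\tau|B|$. Taking expectations in the expansion gives
$$\mathbb E[\widetilde B-B]=\mathbb E\Delta+\tfrac12(t^{\mathsf T}\Upsilon t)B+\sum_i(\Upsilon^{1/2}t)_iE_i+O(\tau|B|).\tag{4.11}$$

*3rd step.* We cancel the two middle terms by an additional random displacement. Let $\sigma$ be an independent uniform element of $\{-1,1\}^{2d}$. Put $\upsilon=\Upsilon^{1/2}\sigma$ and
$$\Phi=\mathbb E_\sigma e^{\upsilon\cdot t}=1+\tfrac12t^{\mathsf T}\Upsilon t+O(\tau),\qquad\Phi_i=\mathbb E_\sigma[\sigma_ie^{\upsilon\cdot t}]=(\Upsilon^{1/2}t)_i+O(\tau^{3/4}).$$
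Define
$$B^\sharp=\widetilde B+\sum_i\sigma_iE_i-\Phi^{-1}\Big((\Phi-1)\widetilde B+\sum_i\Phi_iE_i\Big).$$
Then $B^\sharp\in\mathbb A_1$ and $\mathbb E_\sigma[e^{\upsilon\cdot t}B^\sharp]=\widetilde B$. Hence the law of $(\bar w+D+\upsilon,\ B^\sharp)$ under $\sigma$ represents $\widehat J$.

Clearly, $\mathbb E|B^\sharp-B|^2\le C\tau|B|^2$. Since $\mathbb P(\mathcal E^c)\le\tau$,
$$\mathbb E[B^\sharp-\widetilde B]=-\tfrac12(t^{\mathsf T}\Upsilon t)B-\sum_i(\Upsilon^{1/2}t)_iE_i+O(\tau|B|).$$
Together with (4.11), this yields $\mathbb E[B^\sharp-B]=\mathbb E\Delta+O(\tau|B|)$.

Finally, put $B^\sharp=B_*$ on $\mathcal E^c$ and take expectations over the whole space. By (3.1),
$$|\mathbb E[B^\sharp-B]|\le C\tau|B|,\qquad\mathbb E|B^\sharp-B|^2\le C\tau|B|^2.$$
Thus $\mathbb E|B^\sharp|^2\le(1+C\tau)|B|^2$, which proves (3.7). ∎

This completes the proof of Theorem 1.1.

## 5. The lower bound (Theorem 1.2)

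We use Bakhvalov's method of random signs [1]. The signs will multiply a compensated Poisson process. A periodic integrand ignores the jumps of this process but detects its large compensator.

*1st step: the driver.* It suffices to take $m=d+1$. Put $\beta'=\min(\beta,d)$. For large $n$, let $l=\log n$ and choose powers of two $h,r$ with
$$2n\le h^{-d}\le Cn,\qquad r^{-\beta}\asymp h^{-\beta'/2}l^{-2}.$$
Let $Y^{(n)}$ be the process in $\mathbb R^d\times\mathbb R$ with the following three independent parts.

- In $\mathbb R^d$, it makes jumps uniformly distributed on $h\mathbb Z^d\cap[0,3]^d$, at rate $1/l$.
- In $\mathbb R^d$, it makes further jumps at rate $h^{-\beta'}/l$. These are uniform on $\{\pm he_1,\pm he_2\}$ if $d\ge2$, and equal to $h$ if $d=1$.
- Its last coordinate is a compensated Poisson process with jump size $r$ and rate $r^{-\beta}/l$.

The first two parts are not compensated. The mean and second moment of $Y_1^{(n)}$, and the $\beta$th moment of its Lévy measure, are $O(1/l)$.

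Choose $n_1$ large and $\log n_{i+1}\ge n_i^{20}$. The independent sum $Y=\sum_iY^{(n_i)}$ belongs to $\mathcal Y_\beta$, has bounded jumps, and has no Gaussian part.

Fix $n=n_i$. By Lemma A.1(b), deleting the summands with index greater than $i$ changes $S$ by $O(n^{-10})$, uniformly on $\mathcal F$. Write $(Z,Z')$ for the remaining sum. Then
$$Z_s\in h\mathbb Z^d,\qquad Z'_s+r\lambda s\in r\mathbb Z,$$
for a constant $\lambda$ with $r^{-\beta}/l\le\lambda\le Cr^{-\beta}$.

Let $\mathcal C=h\mathbb Z^d\cap[1,2)^d$, and let $O_b$ be the time that $Z$ spends at $b$ during $[0,1]$. We have
$$\mathbb EO_b\ge ch^d/l\quad(b\in\mathcal C),\qquad\mathbb E\sum_bO_b^2\le Cl^2h^{\beta'}.\tag{5.1}$$

For the first bound, fix $s\ge1/2$. With probability at least $c/l$, the first part of $Y^{(n)}$ has made exactly one jump by time $s$, and the rest of $Z_s$ lies in $[-1,1]^d$. That jump then places $Z_s$ at $b$ with probability at least $ch^d$.

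For the second bound, use $\mathbb E\sum_bO_b^2\le2\int_0^1\mathbb P(Z_s=0)\,\mathrm ds$. If $d\ge2$, the planar random walk gives $\mathbb P(Z_s=0)\le C/(1+sh^{-\beta}/l)$. If $d=1$, then $Z$ is increasing and $\mathbb P(Z_s=0)\le e^{-s/(lh)}$.

*2nd step: the inputs.* Let $\delta\asymp h/l^2$ be a power of two and put $\varepsilon=\delta r$. Fix a Lipschitz function $0\le\psi\le1$ that equals one on $[-1/4,1/4]^d$ and is supported in $(-1/2,1/2)^d$. For signs $(\sigma_b)_{b\in\mathcal C}$, set
$$g(x)=\delta\sum_{b\in\mathcal C}\sigma_b\psi\Big(\frac{x-b}{h}\Big),\qquad a(x)=(\mathrm{Id},\ g(x)e_1),\qquad f(x)=-\frac{\varepsilon}{2\pi}\sin\frac{2\pi x_1}{\varepsilon}.$$
For large $n$, these inputs belong to $\mathcal F$. One evaluation reveals at most one sign.

The solution is $X=Z+e_1\int g(X_-)\,\mathrm dZ'$. The integral is a martingale with jumps at most $\delta$ and predictable quadratic variation at most $C\delta^2$. By Lemma A.2, its modulus stays below $h/4$ except with probability at most $2e^{-cl^2}$.

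On that event, $g(X_{s-})$ equals $\delta\sigma_{Z_{s-}}$ if $Z_{s-}\in\mathcal C$, and zero otherwise. Since $h\in\varepsilon\mathbb Z$, the first coordinate of $X_1$ lies in $\varepsilon\mathbb Z-\varepsilon\lambda\sum_b\sigma_bO_b$. Consequently, $S(a,f)=S_0(\sigma)+O(n^{-10})$, where
$$S_0(\sigma)=\frac{\varepsilon}{2\pi}\,\mathbb E_Z\sin\Phi,\qquad\Phi=2\pi\lambda\sum_{b\in\mathcal C}\sigma_bO_b.$$

*3rd step: the unread signs.* Let the signs be independent and uniform. Consider an algorithm $\widehat S$ with expected cost at most $n$. Let $\mathcal U\subset\mathcal C$ be the set of sites whose cubes $b+(-h/2,h/2)^d$ it does not query, and put $W=\sum_{b\in\mathcal U}\sigma_b$.

Given the run of the algorithm, the unread signs are independent and uniform. Thus
$$\mathbb E[\widehat SW]=0,\qquad\mathbb EW^2\le h^{-d},\qquad\mathbb E|\mathcal U|\ge h^{-d}/2.$$
The event $\{b\in\mathcal U\}$ does not depend on $\sigma_b$. Averaging over this sign gives
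$$\mathbb E[S_0W]=\frac{\varepsilon}{2\pi}\,\mathbb E\sum_{b\in\mathcal U}\cos(\Phi-2\pi\lambda\sigma_bO_b)\sin(2\pi\lambda O_b).$$
Here $Z$ is independent of the signs and of the algorithm.

Use $\cos y\sin x\ge x(1-x^2-y^2)$ for $x\ge0$, together with $\sum_bO_b\le1$ and $\mathbb E\Phi^2\le C\lambda^2\,\mathbb E\sum_bO_b^2$. By (5.1),
$$\mathbb E[S_0W]\ge\varepsilon\lambda\Big(\frac cl-C\lambda^2l^2h^{\beta'}\Big)\ge\varepsilon\lambda\Big(\frac cl-\frac C{l^2}\Big).$$
For large $n$, the Cauchy–Schwarz inequality now yields
$$\mathbb E[|\widehat S-S_0|^2]^{1/2}\ge c\,\varepsilon\lambda h^{d/2}/l\ge c\,l^{-5}h^{\,d/2+1-\beta'(\beta-1)/(2\beta)}.$$
Since $h\asymp n^{-1/d}$ and $\beta'/(\beta d)=1/\max(d,\beta)$, the right-hand side is at least $c\,n^{-\gamma}l^{-5}$. The difference between $S$ and $S_0$ is of smaller order, and the worst case error is at least the average error. ∎

## Appendix: standard estimates

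**Lemma A.1.** *Consider SDEs on $[0,1]$ whose coefficients are $C$-Lipschitz and bounded by $C$ at the origin, and whose Lévy drivers have second moment at most $C$.*

(a) *If the driver has moments of all orders, so does $\sup_t|X_t|$, uniformly in the coefficient.*

(b) *Changing the coefficient by at most $\varepsilon$ in supremum norm changes the terminal value by $O(\varepsilon)$ in $L^2$. The same holds for adding to the driver an independent Lévy process with second moment at most $\varepsilon^2$ at time one. Both statements also hold for Euler schemes.*

(c) *For $Y\in\mathcal Y_\beta$, the increments in Section 2.1 satisfy (2.1), and the chain defined there has $L^2$-error $O(N^{-1/2})$.*

Parts (a) and (b), and the usual Euler estimate, follow from the moment inequalities for Lévy integrals and Gronwall's lemma; see [21, Chapter V] and [9, Appendix].

For (c), the $\beta$th moment bound follows from the Burkholder–Davis–Gundy inequality and the subadditivity of $x^{\beta/2}$. The exponential Markov inequality with parameter $\frac12\log N$ shows that truncation at a sufficiently large constant changes an increment by $O(N^{-2})$ in $L^2$. Rounding does the same. Applying $\xi_k$ and $\xi'_k$ successively instead of simultaneously causes a local error $O(|\xi_k||\xi'_k|)$. This has mean $O(N^{-3/2})$ and second moment $O(N^{-2})$, so it contributes $O(N^{-1/2})$ in total.

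**Lemma A.2** (Freedman's inequality [11], and its continuous-time form). *If a martingale starts at zero, has jumps bounded by $b$, and has predictable quadratic variation at most $v$, then its maximal modulus exceeds $x$ with probability at most*
$$2\exp\Big(-\frac{x^2}{2(v+bx)}\Big).$$

**Lemma A.3.** *For independent nonnegative variables $z_j$ and $r\ge2$,*
$$\Big\|\sum_jz_j\Big\|_{L^r}\le C_r\Big(\sum_j\mathbb Ez_j+\Big(\sum_j\mathbb Ez_j^r\Big)^{1/r}\Big),\qquad\Big\|\sum_{i<j}z_iz_j\Big\|_{L^r}\le2\Big\|\sum_jz_j\Big\|_{L^r}^2.$$

The first estimate is Rosenthal's inequality. For the second, split the indices uniformly at random into two sets. The sum $\sum_{i<j}z_iz_j$ is twice the average of the product of the two partial sums. For each fixed partition, these partial sums are independent.

## References

1. N. S. Bakhvalov. On the approximate calculation of multiple integrals (1959). English translation: *J. Complexity* **31** (2015).
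2. D. Belomestny and T. Nagapetyan. Variance reduced multilevel path simulation: going beyond the complexity $\varepsilon^{-2}$. arXiv:1412.4045.
3. D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific J. Math.* **6** (1956).
4. J. Creutzig, S. Dereich, T. Müller-Gronbach and K. Ritter. Infinite-dimensional quadrature and approximation of distributions. *Found. Comput. Math.* **9** (2009).
5. A. Davie. KMT theory applied to approximations of SDE. In *Stochastic Analysis and Applications 2014*. Springer.
6. A. Dembo, A. Kagan and L. A. Shepp. Remarks on the maximum correlation coefficient. *Bernoulli* **7** (2001).
7. S. Dereich. Multilevel Monte Carlo algorithms for Lévy-driven SDEs with Gaussian correction. *Ann. Appl. Probab.* **21** (2011).
8. S. Dereich and F. Heidenreich. A multilevel Monte Carlo algorithm for Lévy-driven stochastic differential equations. *Stochastic Process. Appl.* **121** (2011).
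9. S. Dereich and S. Li. Multilevel Monte Carlo for Lévy-driven SDEs: central limit theorems for adaptive Euler schemes. *Ann. Appl. Probab.* **26** (2016), 136–185.
10. N. Fournier. Simulation and approximation of Lévy-driven stochastic differential equations. *ESAIM Probab. Stat.* **15** (2011).
11. D. A. Freedman. On tail probabilities for martingales. *Ann. Probab.* **3** (1975).
12. M. B. Giles. Multilevel Monte Carlo path simulation. *Oper. Res.* **56** (2008), 607–617.
13. S. Heinrich. Multilevel Monte Carlo methods. *Lecture Notes in Comput. Sci.* **2179** (2001).
14. S. Heinrich and B. Milla. The randomized complexity of initial value problems. *J. Complexity* **24** (2008).
15. B. Kleiner. A new proof of Gromov's theorem on groups of polynomial growth. *J. Amer. Math. Soc.* **23** (2010).
16. P. E. Kloeden and E. Platen. *Numerical Solution of Stochastic Differential Equations*. Springer, 1992.
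17. D. Krieg. Optimal Monte Carlo methods for $L^2$-approximation. *Constr. Approx.* **49** (2019).
18. T. Müller-Gronbach, K. Ritter and L. Yaroslavtseva. On the complexity of computing quadrature formulas for marginal distributions of SDEs. *J. Complexity* **31** (2015).
19. T. Müller-Gronbach and L. Yaroslavtseva. On hard quadrature problems for marginal distributions of SDEs with bounded smooth coefficients. arXiv:1603.08686.
20. K. Petras and K. Ritter. On the complexity of parabolic initial-value problems with variable drift. *J. Complexity* **22** (2006).
21. P. E. Protter. *Stochastic Integration and Differential Equations*, 2nd ed. Springer, 2005.
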